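\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\tp}{\widetilde{\varphi}}
\newcommand{\cf}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\des}{des}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A third differential for knots in $\R^3$, by hand]{A third differential of the Sinha spectral sequence for knots in $\R^3$, computed by hand}
\author{Claude}
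\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marino and Salvatore found by computer a non-trivial third differential in the mod $2$ Sinha spectral sequence for long knots in $\R^3$. We give a short proof of their theorem that needs no machine calculation. Mirror symmetry expresses the differential through a Bockstein and a differential of the planar spectral sequence. Koszul duality then turns the question into one about cabling a single commutator of pure braids, and a cocycle with four terms detects the answer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are two classical spectral sequences for the homology of the space of long knots in $\R^m$. Vassiliev's \cite{Va} comes from the discriminant of singular knots. Sinha's \cite{Si1,Si2} comes from embedding calculus, and is the homology spectral sequence of a cosimplicial space made of configuration spaces. The first page of the former is the second page of the latter, up to regrading \cite{To}. Over $\Q$ the Sinha spectral sequence collapses at that page for $m\geq 3$ \cite{LTV,Mo1,ST}, and over the $p$-adic integers many of its differentials vanish \cite{BH}. For $m=2$ it does not collapse, and some differentials have been computed by hand \cite{Sa,Mo2}.

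Marino and Salvatore \cite{MS} showed that collapse also fails for $m=3$ in characteristic $2$. Write $E$ for the Sinha homology spectral sequence over $\F_2$ for long knots in $\R^3$ modulo immersions, and $\ul E$ for the one for long knots. The first index is the number of points and the second is the homological degree. Their results are the following.

\begin{theorem}\label{main}
The differential $d^3\colon E^3_{6,8}\to E^3_{9,10}$ is non-trivial. In particular $E$ does not collapse at the third page.
\end{theorem}

\begin{theorem}\label{main2}
The differential $d^3\colon \ul E^3_{6,8}\to \ul E^3_{9,10}$ is non-trivial.
\end{theorem}

By a later theorem of Moriya \cite{Mo3}, it follows that the mod $2$ Vassiliev spectral sequence does not collapse at its first page.

The proof in \cite{MS}, which is the only one known to us, builds a truncated multicomplex on Fox--Neuwirth cells and compares it with Sinha's construction using \cite{Ma}. It then evaluates $d^3$ by a computer calculation of several hours, on chains with millions of terms. Here we prove both theorems without these constructions and without tables of the second page. There are three steps.

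\begin{enumerate}
\item Reflection in a plane shows that integral cocycles cannot distinguish $d^3$ from $\theta\beta$. Here $\beta$ is the Bockstein of the second page and $\theta$ is the differential $d^2$ for configurations in $\R^2$.
\item Planar configuration spaces classify pure braid groups. The bar construction replaces classes on $6$, $7$ and $9$ points by horizontal chord diagrams on $3$, $4$ and $5$ strands, and $\theta$ by the cabling of braids.
\item We write down the source class,
\[
v=[t_{13},t_{23}]^2+[t_{12}^2,t_{23}^2].
\]
Up to a class killed by $\theta$, its Bockstein is the single bracket $[t_{14},[t_{24},[t_{14},t_{34}]]]$. We lift this bracket to a commutator of braids, cable it, and read off four coefficients of the Magnus expansion.
\end{enumerate}

Several ideas are borrowed. The bidegree to examine was singled out in \cite{MS}. The eigenvalue argument in the first step is the most elementary case of the weight arguments of Boavida de Brito and Horel \cite{BH}, and the passage to the plane is the halving of degrees in a conjugation space \cite{HHP}. The second step is close to the rational comparison of the homology and homotopy spectral sequences by Lambrechts and Turchin \cite{LT}. The class $v$ is suggested by the degree four term of a Drinfeld associator \cite{Dr}. The operator $\mu$ in Lemma \ref{coeff} is a form of Turaev's self-intersection map \cite{Tu}, whose role in the pentagon equation is studied by Kuno \cite{Ku}.

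\medskip
\noindent\emph{Plan of the paper.} Section \ref{background} collects the standard facts that we use. Sections \ref{plane} and \ref{braids} carry out the first two steps. Section \ref{computing} contains the whole calculation and the proof of the theorems.

\section{Background and Notation}\label{background}

For a cosimplicial abelian group we put $\delta=\sum(-1)^id_i$ and write $H^n$ for the cohomology of $\delta$. We use unnormalized complexes, which does not affect spectral sequences from the second page on. A bar denotes reduction mod $2$.

\subsection{Kontsevich spaces and their spectral sequences}

The Kontsevich space $K_m(n)$ is the closure of the image of the configuration space of $n$ points in $\R^m$ under the directions $\phi_{ij}=(x_j-x_i)/|x_j-x_i|\in S^{m-1}$, $i<j$. It is homotopy equivalent to the configuration space, and $K_m(\bullet)$ is a cosimplicial space \cite{Si1}. For $1\le i\le n$ the coface $d_i$ doubles the $i$-th point in the direction $e_1$. The cofaces $d_0$ and $d_{n+1}$ add a point at infinity in the directions $-e_1$ and $e_1$, and codegeneracies forget a point. All these maps preserve the base point $\phi_{ij}=e_1$. The spectral sequence $E$ is that of the double complex $C_*(K_3(\bullet);\F_2)$, so
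\[
E^1_{n,q}=H_q(K_3(n);\F_2),\qquad d^1=\delta,\qquad d^r\colon E^r_{n,q}\to E^r_{n+r,q+r-1}.
\]
The spectral sequence $\ul E$ is defined likewise from $\ul K(n)=K_3(n)\times(S^2)^n$, where each point carries a unit vector and is doubled along it \cite{Si1,Si2}. Setting all these vectors equal to $e_1$ gives a cosimplicial map $K_3\to\ul K$, hence a map $E\to\ul E$.

The ring $H^*(K_3(n);\Z)$ is torsion free. It is generated by the classes $\alpha_{ij}=-\alpha_{ji}$ of degree $2$ pulled back along $\phi_{ij}$, with relations
\[
\alpha_{ij}^2=0,\qquad \alpha_{ij}\alpha_{jk}+\alpha_{jk}\alpha_{ki}+\alpha_{ki}\alpha_{ij}=0 .
\]
The ring $H^*(K_2(n);\F_2)$ has the same presentation on classes $\omega_{ij}$ of degree $1$ \cite{Ar,Co}. Put $\HH_k(n)=H_{2k}(K_3(n);\Z)$. The correspondence $\alpha_{ij}\leftrightarrow\omega_{ij}$ is cosimplicial, and we use it to identify $\ol\HH_k(n)$ with $H_k(K_2(n);\F_2)$. Since odd rows vanish, $E^2=E^3$ and $\ul E^2=\ul E^3$. We have $E^2_{n,2k}=H^n(\ol\HH_k)$, and two maps
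\[
E^2_{6,8}\xrightarrow{\ \beta\ }E^2_{7,8}\xrightarrow{\ \theta\ }E^2_{9,10}.
\]
The first is the Bockstein of the complex $(\HH_4,\delta)$. The second is the differential $d^2$ in the mod $2$ spectral sequence of $K_2(\bullet)$.

\subsection{Horizontal chord algebras}

Let $U(n)$ be the associative ring generated by $t_{ij}=-t_{ji}$, $1\le i\neq j\le n$, with relations
\[
[t_{ij},t_{kl}]=0,\qquad [t_{ij},t_{ik}+t_{jk}]=0\qquad\text{for distinct indices.}
\]
The generators have weight $1$ and are \emph{odd}. Brackets are graded, so $[x,y]=xy+yx$ when both weights are odd, and $[x,y]=xy-yx$ otherwise. The relations give
\begin{equation}\label{triple}
[t_{ik},t_{jk}]=[t_{ij},t_{ik}]=-[t_{ij},t_{jk}]\qquad(i<j<k).
\end{equation}
We write $U_k(n)$ for the part of weight $k$, $U^+(n)$ for the part of positive weight, and $L(n)$ for the span of the iterated brackets of generators. The ring $U(n)$ is the quadratic dual of $H^*(K_3(n);\Z)$, so $U(\bullet)$ is a cosimplicial ring. Its coface $d_i$ replaces the index $i$ by the sum of two consecutive indices and renumbers; for instance $d_1t_{12}=t_{13}+t_{23}$.

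The ring $H^*(K_3(n))$ has a quadratic Gr\"obner basis over every field, so it is Koszul \cite{Pr}. We use the following two standard consequences, see also \cite{CG}.

\begin{itemize}
\item Let $B_k(n)$ be the part of weight $k$ of the bar complex $\bigoplus_{r\geq1} U^+(n)^{\otimes r}$. It is a complex of free abelian groups with homology only in length $r=k$, and its cycles of length $k$ are $\HH_k(n)\subset U_1(n)^{\otimes k}$.
\item Put $a_i=t_{i,n+1}$. Multiplication identifies $U(n+1)$ additively with $U(n)\otimes\Z\langle a_1,\dots,a_n\rangle$, where the second factor is a free algebra. Moreover $L(n+1)$ is spanned by $L(n)$ and the Lie polynomials in the $a_i$.
\end{itemize}

Let $\pi\colon U(n+1)\to\Z\langle a_1,\dots,a_n\rangle$ be the projection that kills the right ideal $U^+(n)U(n+1)$. We abbreviate monomials by words, so $213$ means $a_2a_1a_3$. We write $\cf m\xi$ for the coefficient of the word $m$ in $\pi(\xi)$, and extend this linearly in $m$.

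The ring $H^*(\ul K(n))$ is the tensor product of $H^*(K_3(n))$ and $H^*(S^2)^{\otimes n}$, so it is Koszul too. Its dual $\ul U(n)$ is obtained from $U(n)$ by adjoining odd generators $s_1,\dots,s_n$, each anticommuting with all the other generators. The first statement above holds for the corresponding objects $\ul B_k$ and $\ul\HH_k$.

Both $U(n)$ and $\ul U(n)$ are Hopf superalgebras with primitive generators. Their \emph{Dynkin operator} $D$ is the convolution of the weight derivation with the antipode. It commutes with cofaces, and
\begin{equation}\label{dynkin}
D(xy)=\ad_x(Dy)\ \text{ for $y$ of positive weight},\qquad D\xi=k\xi\ \text{ for $\xi$ primitive of weight $k$}.
\end{equation}
The same formulas hold mod $2$. On a product of generators, $D(y_1\cdots y_k)=[y_1,[y_2,\dots[y_{k-1},y_k]\dots]]$. A bracket of length at least $3$ that involves some $s_i$ is zero, so $D$ maps $\ul U_5(n)$ into $L_5(n)$.

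\subsection{Pure braids}

The space $K_2(n)$ is aspherical. Its fundamental group is the pure braid group $P_n$, with Artin's generators $A_{ij}$, and the inner cofaces double a strand. We have $P_{n+1}=P_n\ltimes F_n$, where $F_n$ is free on $x_i=A_{i,n+1}$. Write $(g,h)=ghg^{-1}h^{-1}$ and $z=n+1$. We need the following classical formulas; see \cite[Lemma 1.8.2]{Bi} for the second item.

\begin{itemize}
\item For $1\le i\le n$, the coface $d_i$ sends $x_i\in F_n$ to $x_ix_{i+1}\in F_{n+1}$ and renumbers the other generators. The coface $d_{n+1}$ sends $x_i$ to $A_{iz}x_i$.
\item The automorphism $\rho_i(\gamma)=A_{iz}^{-1}\gamma A_{iz}$ of $F_{n+1}$ fixes $x_j$ for $j<i$. It sends $x_j$ to $cx_jc^{-1}$, where $c=x_ix_z$ for $j=i$ or $j=z$, and $c=(x_i,x_z)$ for $i<j<z$.
\end{itemize}

Let $I\subset\F_2[P_n]$ be the augmentation ideal. Then $A_{ij}-1\mapsto t_{ij}$ gives a cosimplicial isomorphism $I^k/I^{k+1}\cong\ol U_k(n)$, and the $I$-adic filtration of $\F_2[P_{n+1}]=\F_2[P_n]\otimes\F_2[F_n]$ is the tensor product filtration \cite{Ko,Pa}. For $p\in P_n$ and $g\in F_n$, let $\cf m{pg}\in\F_2$ be the coefficient of $m$ in the Magnus expansion $x_i=1+a_i$ of $g$. If $m$ has length $k$, this functional vanishes on $I^{k+1}$ and agrees with the previous one on $I^k/I^{k+1}$.

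We denote by
\[
\theta_0\colon H^4(\ol U_4)\to H^5(\ol U_5)
\]
the connecting homomorphism of $0\to I^5/I^6\to I^4/I^6\to I^4/I^5\to0$. Thus $\theta_0$ lifts a cocycle to $I^4\subset\F_2[P_4]$ and applies $\delta$. Finally, $\Gamma_k$ denotes the $k$-th term of the lower central series.

\begin{lemma}\label{primitive}
Let $k\geq2$ be even and $g\in\Gamma_kP_n$. If $\delta(g-1)\in I^{k+1}$, then its class $\eta\in\ol U_{k+1}(n+1)$ satisfies $D\eta=\eta$.
\end{lemma}

\begin{proof}
We have $\delta(g-1)\equiv\prod_id_ig-1$ modulo $I^{2k}\subset I^{k+2}$. The leading term of a group element minus $1$ is primitive. Now apply \eqref{dynkin}, noting that $k+1$ is odd.
\end{proof}

\section{Reduction to the Plane}\label{plane}

\begin{proposition}\label{mirror}
Let $W\colon\HH_5(9)\to\Z$ be a homomorphism with $W\delta=0$. Then for every $\eta\in E^2_{6,8}$ we have $W(d^3\eta)=W(\theta\beta\eta)$ in $\F_2$.
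\end{proposition}

\begin{proof}
Let $\tau$ be the reflection in the last coordinate. It acts on the cosimplicial space $K_3$, fixes $K_2$ pointwise, and acts on $\HH_k$ by $(-1)^k$. Let $T$ be the total complex of the columns $6\le n\le9$ of $C_*(K_3(n);\Z)$, with differential $\dd$ and total degree $q-n$.

Lift a representative of $\eta$ to $y\in\HH_4(6)$ and write $\delta y=2x$. Then $\delta x=0$, and $\ol x$ represents $\beta\eta$. Because odd homology vanishes, we can choose the following chains column by column.
\begin{itemize}
\item A cycle $X\in T_1$, starting in column $7$ with a representative of $x$.
\item A chain $V\in T_2$, starting in column $6$ with a representative of $y$, such that $\dd V=2X+Y$ for a $10$-cycle $Y$ in column $9$.
\item A chain $h\in T_2$, starting in column $7$, such that $\tau X-X=\dd h+Z$ for a $10$-cycle $Z$ in column $9$. This uses $\tau x=x$.
\end{itemize}
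Reducing $V$ mod $2$ shows that $Y$ represents $d^3\eta$.

\smallskip
\textbf{First step: $W(Y)=W(Z)$.} Let $T^-$ be the $(-1)$-eigenspace of $\tau$ on $T\otimes\Q$. Its columns have homology only in degrees $q\equiv2\pmod 4$. Hence $H_1(T^-)$ is the cokernel of $\delta\colon\HH_5(8)\otimes\Q\to\HH_5(9)\otimes\Q$. So $W$ extends to a cocycle $\widetilde W\colon T_1\to\Q$ with $\widetilde W\tau=-\widetilde W$, and
\[
W(Y)=\widetilde W(\dd V-2X)=-2\widetilde W(X)=\widetilde W(\tau X-X)=W(Z).
\]

\smallskip
\textbf{Second step: $Z$ represents $\theta\ol x$ modulo the image of $\delta$.} We work mod $2$, in the columns $n\le 9$, and equivariantly for $G=\{1,\tau\}$. Equivariant homology is computed by the chains $c\,\varepsilon_j$, $j\geq 0$, with boundary $(\partial c)\varepsilon_j+(1+\tau)c\,\varepsilon_{j-1}$. The generator $\lambda\in H^1(BG)$ acts by lowering $j$.

As a $G$-space based at $e_1$, the sphere $S^2$ is the suspension of the sphere of the sign representation. The Euler class of that representation is $\lambda$. So $\alpha_{ij}$ has an equivariant lift whose restriction to $K_2(n)$ is $\lambda\omega_{ij}$. By the Leray--Hirsch theorem, restriction is then a cosimplicial isomorphism
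\[
H^*_G(K_3(n))\cong\bigoplus_{k,j\geq0}\lambda^{k+j}H^k(K_2(n))\subset H^*(K_2(n))[\lambda].
\]
Dually, $H^G_*(K_3(\bullet))$ is a direct sum of cosimplicial vector spaces $\ol\HH_k\{j\}$, each a copy of $\ol\HH_k$ in degree $2k+j$. The cosimplicial chain map $c\mapsto c\,\varepsilon_5$ from $C_*(K_2)$ to the equivariant chains of $K_3$ sends $H_k(K_2)$ identically to $\ol\HH_k\{5-k\}$ for $k\leq5$. By naturality, in the equivariant spectral sequence
\[
d^2(\ol x\{1\})=(\theta\ol x)\{0\}.
\]
On the other hand, consider the chain $X\varepsilon_1+h\varepsilon_0$. Its component in column $7$ is killed by $\lambda^2$, and $\lambda$ sends it to a representative of $\ol x\{0\}$. So this component represents $\ol x\{1\}$. The total boundary of the chain is $Z\varepsilon_0$, hence $d^2(\ol x\{1\})=[Z]\{0\}$. Since $\ol\HH_5\{0\}$ is a direct summand of the first page, the claim follows.

Together the two steps prove the proposition.
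\end{proof}

\section{Reduction to Pure Braids}\label{braids}

\subsection{The bar complex}

Grade $\Tot B_k(\bullet)$ by the number of points minus the bar length. The elements of length $1$ and the cycles of length $k$ give two chain maps
\[
U_k(\bullet)\longrightarrow\Tot B_k(\bullet)\overset{\simeq}{\longleftarrow}\HH_k(\bullet),
\]
and the second is a quasi-isomorphism. Reducing mod $2$ we obtain
\[
\sigma\colon H^p(\ol U_k)\to H^{p+k-1}(\ol\HH_k)=E^2_{p+k-1,2k}.
\]
Since the chain maps are defined over $\Z$, the map $\sigma$ commutes with Bocksteins. It is also compatible with the analogous map for $\ul U$ and $\ul E$.

\begin{proposition}\label{sigma}
On $H^4(\ol U_4)$ we have $\theta\sigma=\sigma\theta_0$.
\end{proposition}

\begin{proof}
The spaces $K_2(n)$ are aspherical and the cosimplicial maps are pointed. So the planar spectral sequence is that of the cosimplicial bar complex $\mathcal B=\bigoplus_rI^{\otimes r}$ of the groups $P_n$. Let $\FF^k\subset\mathcal B$ be spanned by the $I^{k_1}\otimes\dots\otimes I^{k_r}$ with $\sum k_i\geq k$.

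The quotient $\FF^k/\FF^{k+1}=\ol B_k$ has homology $\ol\HH_k$, in length $k$ only. Hence $\dim H_r(\mathcal B/\FF^6)\le\dim\ol\HH_r=\dim H_r(\mathcal B)$ for $r\le5$. Conversely, $H^r(\mathcal B)$ is spanned by products of the $\omega_{ij}$, and these products vanish on $\FF^{r+1}$. So $H_r(\mathcal B)\to H_r(\mathcal B/\FF^6)$ is injective for $r\le5$, and therefore bijective. It follows that the maps
\[
\mathcal B\longrightarrow\mathcal B/\FF^6\longleftarrow\FF^4/\FF^6
\]
identify the homology groups in lengths $4$ and $5$ with $\ol\HH_4$ and $\ol\HH_5$. Evaluation on the same products shows that this is the identification fixed in Section \ref{background}. Thus $\theta$ can be computed in $\FF^4/\FF^6$.

Represent a class of $H^7(\ol\HH_4)$ by a bar cycle $c\in\FF^4/\FF^6$ of length $4$, and write $\delta c=\partial c'$. Its image under $\theta$ is $[\delta c']$. The chain $c'$ has length $5$, so it lies in $\FF^5/\FF^6=\ol B_5$. This shows that $\theta$ is the connecting homomorphism of
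\[
0\to\Tot\ol B_5\to\Tot(\FF^4/\FF^6)\to\Tot\ol B_4\to0 .
\]
The short exact sequence that defines $\theta_0$ maps to this one as the part of length $1$. The result follows by naturality.
\end{proof}

\subsection{Extending a cocycle from Lie elements}

\begin{proposition}\label{extend}
Let $w\colon U_5(5)\to\Z$ be a homomorphism that vanishes on $\delta L_5(4)$. Then there is a homomorphism $\ul W\colon\ul\HH_5(9)\to\Z$ with $\ul W\delta=0$, whose restriction $W$ to $\HH_5(9)$ satisfies
\[
W(\sigma[y])=w(Dy)\in\F_2\qquad\text{for every cocycle }y\in\ol U_5(5).
\]
\end{proposition}

\begin{proof}
Put $f=wD\colon\ul U_5(5)\to\Z$. Then $f\delta=w\delta D=0$, because $D$ maps $\ul U_5(4)$ into $L_5(4)$.

The cochain complex $\mathcal U=\bigoplus_n\ul U^+(n)$ is a differential graded algebra under the Alexander--Whitney product. For $x\in\ul U^+(p)$ and $y\in\ul U^+(q)$, this product is $x'y'$, where $x'$ is $x$ on the first $p$ indices and $y'$ is $y$ on the last $q$ indices. Generators with disjoint indices have zero bracket, so $D(x'y')=\ad_{x'}(Dy')=0$. Hence $f$ vanishes on products. Extended by zero on longer tensors, it is therefore a cocycle on the part of weight $5$ of the bar construction of $\mathcal U$.

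The Alexander--Whitney maps $\mathcal U^{\otimes r}\to\bigoplus_n\ul U^+(n)^{\otimes r}$ assemble to a chain map from this complex to $\Tot\ul B_5$. It is the identity in length $1$, and it is a quasi-isomorphism by the Eilenberg--Zilber theorem applied to each length. A quasi-isomorphism between complexes of free abelian groups is a homotopy equivalence. So $f$ is cohomologous to the pullback of a cocycle on $\Tot\ul B_5$. Let $\ul W$ be the restriction of that cocycle to $\ul\HH_5(9)$. The formula follows from the definition of $\sigma$.
\end{proof}

\section{Computing the Differential}\label{computing}

\subsection{Coefficients of a coboundary}

Let $m=m_1\dots m_k$ be a word in the letters $1,\dots,n$ that contains the letter $1$, and let $z=n+1$. We use the following notation.
\begin{itemize}
\item $m^{(p)}$ is $m$ with its $p$-th letter repeated.
\item $mz/i$ is the word $mz$ with all letters greater than $i$ lowered by one.
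\item $\des(m)$ is the number of positions $p$ with $m_p\geq m_{p+1}$.
\item A \emph{fusion} of $mz$ is obtained by replacing two adjacent letters $i,\,i+1$, in this order, by $i$, and then lowering all letters greater than $i$ by one.
\end{itemize}
Put
\[
\partial(mz)=\sum_{i=1}^n(-1)^i\,mz/i+(-1)^{n+1}\sum_{p=1}^k(-1)^{k-p}m^{(p)},\qquad
\partial'(mz)=\des(m)\,m+\sum\text{fusions of }mz .
\]

\begin{lemma}\label{coeff}\leavevmode
\begin{enumerate}
\item For $\xi\in\Z\langle a_1,\dots,a_n\rangle\subset U(n+1)$ we have $\cf{mz}{\delta\xi}=\cf{\partial(mz)}\xi$.
\item For $g\in\Gamma_kF_n\subset P_{n+1}$ we have $\cf{mz}{\delta g}=\cf{\partial(mz)+\partial'(mz)}g$ in $\F_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coface $d_0$ does not produce the letter $1$, and $d_{n+2}$ does not involve the last strand. So neither contributes. For $1\le i\le n$, the coface $d_i$ substitutes $a_i+a_{i+1}$ for $a_i$ in case (1), and $a_i+a_{i+1}+a_ia_{i+1}$ in case (2). This gives the terms $mz/i$ and the fusions. Words with two or more fusions have length less than $k$, so their coefficients in $g$ vanish. It remains to treat $d_{n+1}$.

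(1) Put $\ell=\pi d_{n+1}$. Then $\ell(\xi a_i)=\ell(\xi)a_i+\pi(\ell(\xi)t_{iz})$. By \eqref{triple}, the map $y\mapsto\pi(yt_{iz})$ is the odd derivation, acting from the right, with $a_i\mapsto[a_i,a_z]$, $a_z\mapsto-[a_i,a_z]$, and $a_j\mapsto 0$ otherwise. The part of $\ell(\xi)$ without $a_z$ is $\xi$. Let $\mu(\xi)a_z$ be the part in which $a_z$ occurs only as the last letter. For a monomial $\xi$ we get
\[
\mu(\xi a_i)=-\mu(\xi)a_i+\begin{cases}\xi&\text{if $\xi$ ends in $a_i$,}\\0&\text{otherwise.}\end{cases}
\]
By induction, $\cf{m}{\mu(\xi)}=\sum_p(-1)^{k-p}\cf{m^{(p)}}\xi$.

(2) Write $d_{n+1}g=g\,\ell(g)$ with $\ell(g)\in F_{n+1}$. Then $\ell(gx_i)=\rho_i(\ell(g))x_i$. Let $\partial_j$ be the Fox derivatives, characterized by $g-1=\sum_j(\partial_jg)a_j$. Let $\mu(g)\in\F_2[F_n]$ be $\partial_z\ell(g)$ evaluated at $x_z=1$, so that $\cf{mz}{\ell(g)}=\cf m{\mu(g)}$. At $x_z=1$ we have $\ell(g)=g$ and $\rho_i=\mathrm{id}$, while
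\[
\partial_z\rho_i(x_z)=x_i,\qquad \partial_z\rho_i(x_i)=a_i+a_i^2,\qquad\partial_z\rho_i(x_j)=a_ja_i\quad(i<j<z).
\]
The chain rule gives
\[
\mu(gx_i)=\mu(g)x_i+(\partial_ig)a_i+\sum_{i\le j\le n}(\partial_jg)a_ja_i .
\]
This is linear in $g$. So for a monomial $\xi$ ending in $a_j$, the element $\mu(\xi a_i)$ is $\mu(\xi)a_i$, plus $\xi$ if $j=i$, plus $\xi a_i$ if $j\geq i$. Also $\mu(1)=\mu(a_i)=0$. By induction, $\cf m{\mu(g)}=\sum_p\cf{m^{(p)}}g+\des(m)\cf mg$.
\end{proof}

\subsection{The source class and its Bockstein}

Put $q_{ij}=t_{ij}^2$, and in $U(3)$ define
\[
\varphi=[t_{13},t_{23}],\qquad\psi=[q_{12},q_{23}],\qquad v=\varphi^2+\psi .
\]
In $U(4)$ write $a,b,c$ for $t_{14},t_{24},t_{34}$, and define
\[
p_1=[b,c],\quad p_2=[a,c],\quad p_3=[a,b],\quad p_4=[t_{13},t_{23}],\qquad u=[a,[b,[a,c]]].
\]
Thus $p_i$ is $\varphi$ placed on the three indices other than $i$. The cofaces of $\varphi$ are
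\begin{equation}\label{faces}
(d_0\varphi,\dots,d_4\varphi)=(p_1,\ p_1+p_2,\ p_2+p_3,\ p_3+p_4,\ p_4).
\end{equation}
In particular $\delta\varphi=0$.

\begin{lemma}\label{source}
Over $\Z$ we have $\delta v=2\,(u-p_2p_1+p_2p_3-p_4p_3)$.
\end{lemma}

\begin{proof}
Squaring the terms of \eqref{faces} gives
\begin{equation}\label{square}
\delta(\varphi^2)=2(-p_2p_1+p_2p_3-p_4p_3)-[p_1,p_2]-[p_2,p_3]-[p_3,p_4].
\end{equation}
By \eqref{triple},
\begin{align}
\delta\psi&=[q_{23},q_{34}]-[q_{13}+q_{23}+p_4,\,q_{34}]+[q_{12}+q_{13}+p_4,\,q_{24}+q_{34}+p_1]\notag\\
&\qquad-[q_{12},\,q_{23}+q_{24}+p_1]+[q_{12},q_{23}]\notag\\
&=[q_{13},p_1]+[p_4,q_{24}]+[p_4,p_1].\label{dpsi}
\end{align}
So we must show that
\begin{equation}\label{lie}
[p_4,\,p_1+p_3+q_{24}]+[q_{13},p_1]-[p_1,p_2]+[p_3,p_2]=2u .
\end{equation}
The element $t_{13}$ has zero bracket with $b$, and $[t_{13},a]=p_2=-[t_{13},c]$. Hence $[t_{13},p_2]=[a-c,p_2]$, and
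\[
[q_{13},p_1]=[b,[t_{13},[t_{13},c]]]=[b,[c-a,p_2]].
\]
Next, $p_4$ commutes with $a+b+c$, and $[p_4,b]=[t_{13},p_1]=[b,p_2]$. Since $p_1+p_3+q_{24}=[b,a+b+c]-b^2$, we get
\[
[p_4,\,p_1+p_3+q_{24}]=[a+c,[b,p_2]].
\]
The Jacobi identity gives $[c,[b,p_2]]+[b,[c,p_2]]=[p_1,p_2]$ and $[p_3,p_2]-[b,[a,p_2]]=[a,[b,p_2]]=u$. Substituting proves \eqref{lie}.
\end{proof}

So $v$ defines a class $[v]\in H^3(\ol U_4)$. We now show that the quadratic part of its Bockstein can be discarded.

\begin{lemma}\label{quadratic}
The element $Q=p_2p_1+p_2p_3+p_4p_3\in\ol U_4(4)$ is a cocycle, and $\theta_0[Q]=0$. Consequently $u$ is a cocycle mod $2$, and $\theta_0\beta[v]=\theta_0[u]$.
\end{lemma}

\begin{proof}
We work mod $2$. We first lift $\varphi$ to an element $\tp\in I^2\subset\F_2[P_3]$ with $\delta\tp\in I^4$. Take
\[
\tp=(x_1,x_2^{-1})-1=12+21+121+211+212+221+(\text{longer words}).
\]
Since $\delta\varphi=0$ we have $\delta\tp\in I^3$, and by Lemma \ref{primitive} the class of $\delta\tp$ in $\ol U_3(4)$ is a Lie element. All codegeneracies kill $\tp$, so they kill $\delta\tp$. The class is therefore a multilinear Lie polynomial in $a,b,c$, and is determined by the coefficients of $123$ and $213$. Both vanish by Lemma \ref{coeff}(2), since
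\[
(\partial+\partial')(123)=0,\qquad(\partial+\partial')(213)=112+212+221+211+21 .
\]

Now we use Steenrod's products \cite{St} on the cosimplicial algebra $\F_2[P_\bullet]$. In cosimplicial degree $3$,
\[
x\cup_2x=d_2x\,d_0x+d_4x\,d_0x+d_4x\,d_2x+d_1x\,d_3x .
\]
For a non-commutative algebra, the coboundary formula reads
\[
\delta(x\cup_2x)=\delta x\cup_2x+x\cup_2\delta x+x\cup_1x+x\cup_1^{\mathrm{op}}x,
\]
where the last term is formed with the opposite multiplication. Each term of $x\cup_1x$ is the product of $x$ with one strand tripled and $x$ placed on the three resulting strands. These two factors commute, so the last two terms cancel. Hence $\delta(\tp\cup_2\tp)\in I^6$. In other words, $\varphi\cup_2\varphi$ is a cocycle whose class is killed by $\theta_0$.

It remains to compare $\varphi\cup_2\varphi$ with $Q$. From \eqref{faces},
\begin{align*}
\varphi\cup_2\varphi+Q&=[p_1,p_3]+[p_2,p_4]+[p_1,p_4],\\
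\delta[\varphi,q_{13}]&=[p_1,p_3]+[p_2,p_4]+[p_3,q_{13}]+[p_2,q_{24}]+[p_1+p_4,q_{14}].
\end{align*}
If $\{i,j,k,l\}=\{1,2,3,4\}$, then $p_i+p_j=[t_{ik}+t_{jk},t_{kl}]$ commutes with $q_{ij}$. So \eqref{dpsi} gives $\varphi\cup_2\varphi+Q=\delta(\psi+[\varphi,q_{13}])$. This proves the first assertion. The second follows from Lemma \ref{source}, which says that $u+Q$ represents $\beta[v]$.
\end{proof}

\subsection{A cocycle with four terms}

Define $w\colon U_5(5)\to\Z$ by
\[
w(\xi)=\cf{21314+13214+11234-12134}{\xi}.
\]
The same formula defines a functional on $\F_2[P_5]$, which we also call $w$. We have
\begin{align*}
\partial(21314)&=-11213+21213-21313\ -22131+21131-21331+21311,\\
\partial(13214)&=-12113+12213-13213\ -11321+13321-13221+13211,\\
\partial(11234)&=-11123+11223-11233\ -11123+11123-11223+11233,\\
\partial(12134)&=-11123+12123-12133\ -11213+12213-12113+12133 .
\end{align*}
So $\partial(21314+13214+11234-12134)=r_1+r_2+r_3$, where we group the words by multidegree:
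\begin{align*}
r_1&=21131+21311+13211-11321,\\
r_2&=21213-12123-22131-13221,\\
r_3&=13321-13213-21313-21331 .
\end{align*}

\begin{lemma}\label{cocycle}
The homomorphism $w$ vanishes on $\delta L_5(4)$.
\end{lemma}

\begin{proof}
If $\xi\in L_5(3)$, then $\delta\xi$ does not involve the index $5$, so $w(\delta\xi)=0$. By Lemma \ref{coeff}(1), it remains to show that each $r_i$ vanishes on Lie polynomials in $a_1,a_2,a_3$.

A Lie polynomial of weight $5$ in which the letter $y$ occurs once is a combination of the brackets
\[
[m_1,[m_2,[m_3,[m_4,y]]]]=\sum_{S\subset\{1,2,3,4\}}(-1)^{\sum_{j\in S}j}\ m_{S^c}\;y\;\overleftarrow{m_S}.
\]
Here $m_S$ is the subword in the positions $S$, and the arrow reverses it. Only one word on the right ends in $y$. So, as a functional on such Lie polynomials, every word equals a combination of words ending in $y$, which can be read off from this formula. With $y=3$ in the first two rows and $y=2$ in the third, we find:
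\[
\begin{array}{lll}
21131\equiv21113-12113,&\quad 21311\equiv-21113-11213,&\quad 13211\equiv11213-11123,\\[2pt]
11321\equiv-12113-11123,&\quad 22131\equiv21213-12213,&\quad 13221\equiv12213-12123,\\[2pt]
13321\equiv13312-13132,&\quad 13213\equiv-31312-13132,&\quad 21313\equiv31312,\quad 21331\equiv13312.
\end{array}
\]
Substituting gives $r_1\equiv r_2\equiv r_3\equiv0$.
\end{proof}

\subsection{Cabling a commutator}

\begin{lemma}\label{value}
The class $\theta_0[u]$ has a representative $y\in\ol U_5(5)$ with $w(Dy)=1$.
\end{lemma}

\begin{proof}
We work mod $2$. Let $g=(x_1,(x_2,(x_1,x_3)))\in\Gamma_4F_3$. Then $g-1$ lifts $u$, so the class $y$ of $\delta(g-1)\in I^5$ represents $\theta_0[u]$. By Lemma \ref{primitive} we have $w(Dy)=w(y)=w(\delta g)$.

We apply Lemma \ref{coeff}(2). The words $21314$ and $13214$ have no fusions, and $\des(2131)=\des(1321)=2$. Further,
\[
\partial'(11234)=4\cdot1123=0,\qquad\partial'(12134)=1213+1123+1213=1123 .
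\]
Hence
\[
w(\delta g)=\cf{1123}g+\cf{r_1+r_2+r_3}g .
\]
The first term is zero, because the only word of $u$ ending in $3$ is $1213$.

For the second term, use the identity $(x_i,h)-1=[a_i,h-1]\,x_i^{-1}h^{-1}$ three times. With $C=[a_1,a_3]$, the part of weight $5$ of $g$ is
\[
[a_1,[a_2,C(a_1+a_3)]]+[a_1,[a_2,C]a_2]+[a_1,[a_2,C]]a_1 .
\]
Its components in the multidegrees of $r_1,r_2,r_3$ are listed below, together with the words of $r_i$ that occur in them. Each of these words occurs exactly once.
\[
\begin{array}{c|l|l}
i&\text{component}&\text{words of }r_i\\ \hline
1&[a_1,\ 1312+1321+3112+3121]&11321,\ 13211\\
2&[a_1,\ 2132+2312+1322+3122]&13221\\
3&[a_1,\ 2133+2313+1332+3132]&13321,\ 21331
\end{array}
\]
There are five such words, so $w(\delta g)=1$.
\end{proof}

\subsection{Non-triviality of the differential}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
Put $\eta=\sigma[v]\in E^2_{6,8}=E^3_{6,8}$. By Lemma \ref{cocycle}, we can apply Proposition \ref{extend} to $w$, obtaining integral cocycles $\ul W$ and $W$. Proposition \ref{mirror}, Proposition \ref{sigma}, Lemma \ref{quadratic} and Lemma \ref{value} give in turn
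\[
W(d^3\eta)=W(\theta\beta\eta)=W(\sigma\theta_0\beta[v])=W(\sigma\theta_0[u])=1 .
\]
Hence $d^3\eta\neq0$ in $E^3_{9,10}$.

Let $\ul\eta\in\ul E^3_{6,8}$ be the image of $\eta$. Since $E\to\ul E$ is a map of spectral sequences and $\ul W$ restricts to $W$, we have $\ul W(d^3\ul\eta)=W(d^3\eta)=1$. Hence $d^3\ul\eta\neq0$ in $\ul E^3_{9,10}$.
\end{proof}

\end{document}
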